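\documentclass{amsart}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{{\mathbf L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\MRG}{{\mathcal{MRG}}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\x}{{\mathbf x}}

\begin{document}

\title{A short proof that the Weil--Petersson form converges to Kontsevich's form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mondello and Do proved that the rescaled Weil--Petersson form on the moduli space of bordered hyperbolic surfaces converges to Kontsevich's piecewise linear form as the boundary lengths grow. We give a short proof of this theorem. Both forms are obtained from a single expression with constant coefficients, evaluated on two families of functions whose difference is explicit and exponentially small. The argument also yields an exact formula for the error and the sharp rate of convergence.
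\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Let $n \geq 1$ and $2g-2+n > 0$. Hyperbolic surfaces of genus $g$ with labelled geodesic boundaries of positive lengths $\LL = (L_1, \ldots, L_n)$ form a moduli space $\M_{g,n}(\LL)$, which carries the Weil--Petersson symplectic form $\omega$. Each such surface retracts onto a metric ribbon graph, its spine. The construction of Bowditch and Epstein \cite{bow-eps} thereby identifies $\M_{g,n}(\LL)$ with the space $\MRG_{g,n}(\LL)$ of metric ribbon graphs of genus $g$ whose faces have perimeters $\LL$.

Write $w_e$ for the length of an edge $e$ of a metric ribbon graph. On the trivalent locus, Kontsevich \cite{kon} introduced the piecewise linear 2-form
\begin{equation} \label{kontsevich}
\Omega_K = \frac{1}{2} \sum_{\text{faces}} ~ \sum_{i < j} dw_{e_i} \wedge dw_{e_j}.
\end{equation}
Here, $e_1, e_2, \ldots$ are the successive sides of a face, read with the thickened graph on the left. The starting point is immaterial, because the perimeter is fixed.\footnote{This is half of Kontsevich's representative for $\sum L_k^2 \psi_k$, the factor required in \cite{mon}. The definition displayed in \cite{do} has the prefactor $\frac{1}{4}$, but the contraction identities used there correspond to $\frac{1}{2}$. Reading the faces in the opposite direction reverses the sign of $\Omega_K$.} For fixed perimeters $\x$ and $N > 0$, let
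\[
f: \MRG_{g,n}(\x) \to \M_{g,n}(N\x)
\]
send a graph $\Gamma$ to the surface whose spine is $\Gamma$ with all lengths multiplied by $N$. Our purpose is to give a short proof of the following theorem. Its first sentence is the main result of Do \cite[Theorem~2]{do} and was first obtained by Mondello \cite{mon}.

\begin{theorem} \label{convergence}
As $N \to \infty$, the form $\frac{f^*\omega}{N^2}$ converges pointwise to $\Omega_K$ on the trivalent locus of $\MRG_{g,n}(\x)$. More precisely, at a graph whose shortest edge has length $m$, the coefficients of $\frac{f^*\omega}{N^2} - \Omega_K$ in edge length coordinates are $O(\exp(-2Nm))$ once $Nm$ is sufficiently large. The threshold and the implied constant depend only on $g$ and $n$.
\end{theorem}

We deduce this from an identity which holds for all boundary lengths. An edge $e$ of the spine runs between two boundary geodesics. Let $\delta_e$ be the length of their common perpendicular in the universal cover, and put
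\[
u_e = 2 \log \cosh \frac{\delta_e}{2}.
\]

\begin{theorem} \label{exact}
On the locus of surfaces in $\M_{g,n}(\LL)$ with trivalent spine, we have
\[
\omega = \Omega_K + \sum_e du_e \wedge dw_e + \frac{1}{2} \sum_v \left( du_{e_1} \wedge du_{e_2} + du_{e_2} \wedge du_{e_3} + du_{e_3} \wedge du_{e_1} \right),
\]
where $e_1, e_2, e_3$ are the edges at the vertex $v$ in anticlockwise order.
\end{theorem}

The idea is as follows. Choose an origin on each boundary component. To an edge $e$ we attach the sum $\mu_e$ of the positions of the two feet of the common perpendicular. We also attach the signed distance $\lambda_e$ between two horocycles passing through the origins. There is a constant skew-symmetric matrix $J$ for which
\[
\Omega_K = \frac{1}{2} \sum_{e,e'} J_{ee'} \, d\mu_e \wedge d\mu_{e'}, \qquad \omega = \frac{1}{2} \sum_{e,e'} J_{ee'} \, d\lambda_e \wedge d\lambda_{e'}, \qquad \lambda_e = \mu_e + u_e.
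\]
The first equation rewrites the definition of $\Omega_K$ and the third comes from a half-turn of the hyperbolic plane. The second reflects the fact that the cosine of the angle between two geodesics changes sign when they are interchanged. All three are proved below. Beyond the spine construction and standard hyperbolic geometry, we assume only that $\omega = \sum d\ell \wedge d\tau$ in every system of Fenchel--Nielsen coordinates.

Several ingredients have a history. The formula for $\omega$ in terms of $\lambda$ is a version for bordered surfaces of Penner's formula \cite{pen}. It is known in the language of shear coordinates, through the work of Fock \cite{foc}; see also S\"{o}zen--Bonahon \cite{soz-bon}, Papadopoulos--Penner \cite{pap-pen} and Wolpert \cite{wol3}. We derive it by the first variation argument behind the cosine formula of Wolpert \cite{wol1} and Kerckhoff \cite{ker}. Comparing the two forms through their contractions with twists is also the last step in \cite{do}. The trigonometric relation between $w$ and $\delta$ appears in \cite{ush, luo, mon}. Budd, Meeusen and Zonneveld \cite{bud-mee-zon} have related shear coordinates to a different spine, the cut locus of a cusp in genus zero. The comparison $\lambda = \mu + u$, Theorem~\ref{exact} and the rate in Theorem~\ref{convergence} appear to be new.

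The paper is organised as follows.
\begin{itemize}
\item Section~\ref{background} recalls what we need about twists and spines.
\item Section~\ref{long-edges} shows that $du_e$ is small when the edges of the spine are long.
\item Section~\ref{comparison} proves Theorems~\ref{exact} and~\ref{convergence}, compares the argument with earlier ones, and shows by example that the rate is sharp.
\end{itemize}

\section{Background} \label{background}

\subsection{Twists and the Weil--Petersson form}

Our statements are local, so we work in the Teichm\"{u}ller space $\T_{g,n}(\LL)$. For a simple closed geodesic $\gamma$ in the interior of the surface, let $\ell_\gamma$ be its length function and let $t_\gamma$ be the vector field of the unit speed twist along it. We take left twists to be positive: as seen from either side of $\gamma$, the other side slides to the left. The following is due to Wolpert \cite{wol1, wol2}; for surfaces with boundary, see \cite[Section~1]{mon}.

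\begin{proposition} \label{wolpert}
In the Fenchel--Nielsen coordinates of any pair of pants decomposition, $\omega = \sum d\ell_k \wedge d\tau_k$. In particular, $\iota_{t_\gamma} \omega = -d\ell_\gamma$ for every interior simple closed geodesic $\gamma$.
\end{proposition}

We also need a standard fact, whose proof we recall.

\begin{lemma} \label{span}
The twist fields span the tangent space at every point of a dense subset of $\T_{g,n}(\LL)$.
\end{lemma}

\begin{proof}
Take a pants decomposition $\{\gamma_k\}$, and simple closed geodesics $\gamma_k'$ such that $\gamma_k'$ crosses $\gamma_k$ and no other $\gamma_j$. The real analytic function $\ell_{\gamma_k'}$ is independent of $\tau_j$ for $j \neq k$ and is unbounded as $\tau_k \to \infty$. Hence, there is a dense open set on which $\partial \ell_{\gamma_k'} / \partial \tau_k \neq 0$ for all $k$. There, the forms $d\ell_{\gamma_k}$ and $d\ell_{\gamma_k'}$ are a basis for the cotangent space. By Proposition~\ref{wolpert}, the corresponding twist fields are a basis for the tangent space.
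\end{proof}

\subsection{The spine}

The spine of a surface consists of the points joined to the boundary by more than one shortest path. It is a ribbon graph with geodesic edges, and the shortest paths from its vertices to the boundary are called ribs. An edge $e$ projects orthogonally onto a boundary segment on either side. These two segments have the same length, which is by definition $w_e$. The map from a marked surface to its marked metric spine is a homeomorphism \cite{bow-eps, luo}. From now on, we fix a marked trivalent ribbon graph and let $U \subseteq \T_{g,n}(\LL)$ be the open set of surfaces having it as their spine.

In the universal cover, the spine lifts to a trivalent tree. Each complementary region contains one lift of a boundary component. We call these lifts boundary lines and direct them so that the surface lies on their left. Around an edge $e$ with endpoints $v$ and $v'$, we name the boundary lines $A, B, C, D$ as in the diagram. Thus, $A$ and $B$ flank $e$, with $A$ running in the direction from $v$ to $v'$. The third line at $v$ is $C$ and the third line at $v'$ is $D$. An edge will also be named by the two lines which flank it, so that $e = AB$.

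\begin{center}
\begin{tikzpicture}[scale=0.9, >=stealth]
\draw[very thick] (-3.4,1.5) -- (-2,0) -- (2,0) -- (3.4,1.5);
\draw[very thick] (-3.4,-1.5) -- (-2,0);
\draw[very thick] (2,0) -- (3.4,-1.5);
\draw[->] (-2.6,-1.6) .. controls (-1.5,-0.3) and (1.5,-0.3) .. (2.6,-1.6);
\draw[->] (2.6,1.6) .. controls (1.5,0.3) and (-1.5,0.3) .. (-2.6,1.6);
\draw[->] (-3.9,1.1) .. controls (-2.7,0.3) and (-2.7,-0.3) .. (-3.9,-1.1);
\draw[->] (3.9,-1.1) .. controls (2.7,-0.3) and (2.7,0.3) .. (3.9,1.1);
\draw[dashed] (0,-0.625) -- (0,0.625);
\node at (0,-1.05) {$A$};
\node at (0,1.05) {$B$};
\node at (-3.5,0) {$C$};
\node at (3.5,0) {$D$};
\node at (-1.85,0.27) {$v$};
\node at (1.85,0.32) {$v'$};
\node at (-0.9,0.22) {$e$};
\node at (0.22,0.22) {$o$};
\end{tikzpicture}
\end{center}

Following \cite{do}, we call the common perpendicular of $A$ and $B$ the intercostal of $e$. Its length $\delta_e$ is a smooth positive function on $U$. The edge $e$ lies on the perpendicular bisector of the intercostal, and reflection in this bisector exchanges $A$ and $B$. We do not assume that $e$ contains the midpoint $o$ of the intercostal.

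\section{Hyperbolic surfaces with long spine edges} \label{long-edges}

For a tangent vector $V$ to $U$, put $\|V\| = \max_e |dw_e(V)|$. The next lemma is the only estimate in the paper. Its proof also shows that the functions $w_e$ are smooth on $U$.

\begin{lemma} \label{estimate}
Wherever $M = \min_e w_e$ is sufficiently large, all tangent vectors $V$ and $W$ satisfy
\[
du_e(V) = O(\exp(-M)) \, \|V\| \qquad \text{and} \qquad (du_e \wedge dw_e)(V, W) = O(\exp(-2M)) \, \|V\| \, \|W\|.
\]
The threshold and the implied constants are absolute.
\end{lemma}

\begin{proof}
Put $q_e = \sinh^2 \frac{\delta_e}{2}$, so that $u_e = \log(1+q_e)$. Let $r$ be the length of the ribs at $v$, and let $\theta$ be the angle at $v$ between $e$ and either adjacent rib. Let $a$ be the signed distance along $A$ from the foot of the rib to the foot of the intercostal. These two feet, together with $o$ and $v$, are the corners of a trirectangle. The trirectangle formulas \cite[Theorem~2.3.1]{bus} give
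\begin{equation} \label{trirectangle}
\sqrt{q_e} \, \sinh a = \cos \theta \qquad \text{and} \qquad \sqrt{1+q_e} = \cosh r \, \sin \theta.
\end{equation}
These hold for either sign of $a$, since the angle of the trirectangle at $v$ is $\pi - \theta$ when $a < 0$, and they are immediate when $a = 0$. With $a'$ and $\theta'$ defined symmetrically at $v'$, we have $w_e = a + a'$.

The angles $\theta$ belonging to the three edges at $v$ sum to $\pi$. By the second equation of \eqref{trirectangle} and the sine rule, they are the angles of a Euclidean triangle with sides $\sqrt{1+q_e}$, $\sqrt{1+q_{AC}}$ and $\sqrt{1+q_{BC}}$. Therefore,
\begin{equation} \label{cosine-rule}
\cos \theta = \frac{1 + q_{AC} + q_{BC} - q_e}{2 \sqrt{(1+q_{AC})(1+q_{BC})}}.
\end{equation}
The first equation of \eqref{trirectangle} gives $\sqrt{q_e} \exp(a) = \cos \theta + \sqrt{\cos^2 \theta + q_e}$. Multiplying by the same equation at $v'$ yields
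\begin{equation} \label{fixed-point}
q_e = \exp(-w_e) \, \Phi_e, \qquad \text{where } \Phi_e = \left( \cos \theta + \sqrt{\cos^2 \theta + q_e} \right) \left( \cos \theta' + \sqrt{\cos^2 \theta' + q_e} \right).
\end{equation}
By \eqref{cosine-rule}, $\Phi_e$ is a fixed function of five of the variables $q$. It is smooth near $q = 0$, where both cosines equal $\frac{1}{2}$.

One of $a$ and $a'$ is at least $\frac{M}{2}$, so \eqref{trirectangle} gives $\sqrt{q_e} \leq 1 / \sinh \frac{M}{2}$ for every edge. For large $M$, the functions $\Phi_e$ and their first partial derivatives are therefore bounded. Now differentiate \eqref{fixed-point} to obtain
\begin{equation} \label{derivative}
dq_e = \exp(-w_e) \left( d\Phi_e - \Phi_e \, dw_e \right).
\end{equation}
So $Q = \max_e |dq_e(V)|$ satisfies $Q \leq K \exp(-M) (Q + \|V\|)$ for an absolute constant $K$. For large $M$, it follows that $Q \leq 2K \exp(-M) \|V\|$. In turn, $d\Phi_e(V) = O(\exp(-M)) \|V\|$, while \eqref{derivative} gives $dq_e \wedge dw_e = \exp(-w_e) \, d\Phi_e \wedge dw_e$. Both claims follow, since $du_e = dq_e / (1+q_e)$.
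\end{proof}

\section{The Weil--Petersson form in terms of the spine} \label{comparison}

Let $\widehat{U} \to U$ be the torus bundle whose fibre consists of the choices of an origin on each boundary component. An identity between forms on $U$ may be checked after pulling back to $\widehat{U}$, which is where we now work.

On a boundary line $A$, measure signed arc length from a lift of the origin. Extend this to a function $s_A$ on the hyperbolic plane by orthogonal projection to $A$. Let $\xi_A$ be the initial point of $A$ at infinity. Then
\[
\beta_A = s_A + \log \cosh \operatorname{dist}(\,\cdot\,, A)
\]
is a Busemann function at $\xi_A$: its level sets are horocycles, and it increases at unit speed along geodesics leaving $\xi_A$. Indeed, if $A$ is the imaginary axis in the upper half plane, directed downwards with origin $i$, then $\beta_A = -\log \operatorname{Im}$. For $e = AB$, let $G_e$ be the geodesic from $\xi_A$ to $\xi_B$. The function $\beta_A + \beta_B$ is constant on $G_e$ and takes its minimum there. Define
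\[
\mu_e = s_A(o) + s_B(o) \qquad \text{and} \qquad \lambda_e = \min \, (\beta_A + \beta_B).
\]
Other lifts of the origins alter these by multiples of the fixed boundary lengths. So $d\mu_e$ and $d\lambda_e$ are well-defined 1-forms on $\widehat{U}$, indexed by the edges of the spine itself.

To the vertex $v$, associate the ideal triangle $T_v$ with vertices $\xi_A, \xi_B, \xi_C$. These triangles tile the interior of the universal cover. They descend to Thurston's spiralling triangulation, obtained by spinning the intercostals around the boundary \cite{thu, foc}. Its edges are the images of the $G_e$, and each of them crosses an interior closed geodesic only finitely often. The incircles of $T_v$ and $T_{v'}$ touch $G_e$ at two points. The shear $z_e$ is the signed distance from the first of these to the second, measured towards $\xi_B$. It does not depend on the origins. Since $T_v$ lies to the left of $G_e$, increasing $z_e$ slides either triangle to the left as seen from the other.

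Finally, for a family $y$ indexed by edges, put
\[
(Jy)_{AB} = \frac{1}{2} \left( y_{AD} - y_{BD} + y_{BC} - y_{AC} \right).
\]
In words, at each end of an edge we take the next edge anticlockwise minus the previous one, and we halve the total. So on the spine, $2J_{ee'}$ is the number of corners at which $e'$ follows $e$ minus the number at which $e$ follows $e'$. In particular, $J$ is skew-symmetric.

\begin{lemma} \label{dictionary}
We have $\lambda = \mu + u$, $w = J\mu$ and $z = J\lambda$.
\end{lemma}

\begin{proof}
The half-turn about $o$ exchanges $A$ and $B$ and respects their directions. It therefore exchanges $\xi_A$ and $\xi_B$, so $o$ lies on $G_e$. Hence, $\lambda_e = \beta_A(o) + \beta_B(o) = \mu_e + u_e$.

Reflection in the bisector containing $e$ exchanges $A$ and $B$ and reverses their directions. So $s_A + s_B$ is constant on the bisector, and
\begin{equation} \label{mu-at-vertex}
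\mu_{AB} = s_A(v) + s_B(v).
\end{equation}
The three such equations at $v$ give $2s_A(v) = \mu_{AB} + \mu_{AC} - \mu_{BC}$. Likewise, $2s_A(v') = \mu_{AB} + \mu_{AD} - \mu_{BD}$. Subtracting, we find that $w_e = s_A(v') - s_A(v) = (J\mu)_e$.

There are three mutually tangent horocycles centred at the vertices of $T_v$, and they touch at the points where the incircle meets the sides. Let $b_A(v), b_B(v), b_C(v)$ be the values of $\beta_A, \beta_B, \beta_C$ on the respective horocycles. Then $\lambda_{AB} = b_A(v) + b_B(v)$, just as in \eqref{mu-at-vertex}. The same subtraction gives $z_e = b_A(v') - b_A(v) = (J\lambda)_e$.
\end{proof}

\begin{lemma} \label{kontsevich-form}
We have $\Omega_K = \frac{1}{2} \sum_e d\mu_e \wedge dw_e$.
\end{lemma}

\begin{proof}
The two boundary segments onto which $e$ projects begin at the positions $p = s_A(v)$ and $p' = s_B(v') = s_B(v) - w_e$. By \eqref{mu-at-vertex}, $d\mu_e \wedge dw_e = (dp + dp') \wedge dw_e$. Now group these terms by face. If a face has successive sides $e_1, e_2, \ldots$ beginning at $p_1, p_2, \ldots$, then $dp_j = dp_1 + \sum_{i<j} dw_{e_i}$ and $\sum_j dw_{e_j} = 0$. Hence, $\sum_j dp_j \wedge dw_{e_j} = \sum_{i<j} dw_{e_i} \wedge dw_{e_j}$, as in \eqref{kontsevich}.
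\end{proof}

\begin{lemma} \label{weil-petersson-form}
We have $\omega = \frac{1}{2} \sum_e d\lambda_e \wedge dz_e$.
\end{lemma}

\begin{proof}
Call the right hand side $\Theta$. Since $dz = J \, d\lambda$ and $J$ is skew-symmetric, every vector $V$ satisfies
\begin{equation} \label{contraction}
\iota_V \Theta = \sum_e d\lambda_e(V) \, dz_e = - \sum_e dz_e(V) \, d\lambda_e.
\end{equation}
If $V$ only moves the origins, then the last expression shows that $\iota_V \Theta = 0 = \iota_V \omega$. Lift each twist field $t_\gamma$ to $\widehat{U}$ by leaving the origins in place. By Proposition~\ref{wolpert}, Lemma~\ref{span} and continuity, it remains to show that $\iota_{t_\gamma} \Theta = -d\ell_\gamma$.

At a crossing of two geodesics $G$ and $H$, let $c(G,H)$ be the cosine of the angle in $(0, \pi)$ measured anticlockwise from $G$ to $H$. Thus, $c(H,G) = -c(G,H)$. We will prove that
\begin{equation} \label{cosines}
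d\lambda_e(t_\gamma) = \sum_{G_e \cap \gamma} c(G_e, \gamma) \qquad \text{and} \qquad d\ell_\gamma = \sum_e \sum_{G_e \cap \gamma} c(\gamma, G_e) \, dz_e,
\end{equation}
where the intersections are taken on the surface. Substituting these in \eqref{contraction} gives $\iota_{t_\gamma} \Theta = -d\ell_\gamma$, as required.

Both formulas rest on two elementary facts. First, the component of a Killing field along a directed geodesic $G$ is constant. For the unit speed translation along $H$ towards the left of $G$, this constant is $c(G,H)$, as one sees at the crossing. Second, the derivative of a smoothly varying minimum value may be computed with the minimising point held fixed.

For the first formula, twist along $\gamma$ while holding $A$ fixed. Then $B$ and its origin move by the left translations along those lifts of $\gamma$ which separate $A$ from $B$. These are precisely the lifts which cross $G_e$. Let $X$ be the sum of the corresponding Killing fields. At a point of $G_e$, the function $\beta_A + \beta_B$ changes at the rate $-d\beta_B(X)$, which is the component of $X$ along $G_e$. This proves the first formula.

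For the second, let $h$ be a deck transformation representing $\gamma$. One period of its axis passes through a chain of ideal triangles $T_0, T_1, \ldots, T_k = h(T_0)$, crossing edges $G_{e_1}, \ldots, G_{e_k}$. Deform the surface in a direction $V$ while holding $T_0$ fixed. Each triangle in the chain is determined by its predecessor and the shear between them. So $T_k$ moves by the Killing field $X = \sum_j dz_{e_j}(V) X_j$, where $X_j$ is the unit speed translation along $G_{e_j}$ towards the left of the axis. As $h$ is the isometry carrying $T_0$ to $T_k$ with a fixed matching of vertices, the image $h(p)$ of any fixed point $p$ also moves by $X$. Now $\ell_\gamma = \min_p \operatorname{dist}(p, h(p))$, and the minimum is attained on the axis. Hence, $d\ell_\gamma(V)$ is the component of $X$ along the axis. This proves the second formula.
\end{proof}

The two theorems now follow quickly.

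\begin{proof}[Proof of Theorem~\ref{exact}]
By Lemmas~\ref{dictionary} and~\ref{weil-petersson-form} and the skew-symmetry of $J$,
\[
\omega = \frac{1}{2} \sum_{e,e'} J_{ee'} \, (d\mu_e + du_e) \wedge (d\mu_{e'} + du_{e'}) = \frac{1}{2} \sum_e d\mu_e \wedge dw_e + \sum_e du_e \wedge dw_e + \frac{1}{2} \sum_{e,e'} J_{ee'} \, du_e \wedge du_{e'}.
\]
The first term is $\Omega_K$, by Lemma~\ref{kontsevich-form}. Grouping the last term by corners gives the stated sum over vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}]
Theorem~\ref{exact} and Lemma~\ref{estimate} show that, wherever $M = \min_e w_e$ is large,
\begin{equation} \label{error}
(\omega - \Omega_K)(V, W) = O(\exp(-2M)) \, \|V\| \, \|W\|,
\end{equation}
with a constant depending only on the number $6g-6+3n$ of edges. In particular, $\|V\| = 0$ forces $\iota_V \omega = 0$ and hence $V = 0$. So the spine map is a local diffeomorphism there, and $f$ is smooth near a given trivalent graph once $Nm$ is large.

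The pullback of $w_e$ under $f$ is $N w_e$. Thus, $f^* \Omega_K = N^2 \Omega_K$, each of the two norms in \eqref{error} acquires a factor of $N$, and $M = Nm$. Pulling back \eqref{error} and dividing by $N^2$ completes the proof.
\end{proof}

We briefly compare this with the earlier proofs. Mondello \cite{mon} computes the twist derivative of the distance between two geodesics, uses it to find the Poisson brackets of the $\delta_e$, and then passes to the limit. Do \cite{do} attaches a multicurve to each edge, finds the limiting intersection angles case by case, inverts the resulting matrix, and interchanges a limit with a derivative. Talbott \cite{tal} recovers the theorem from quantitative estimates on a system of geodesics, and shows that the ratio of the two volume forms is $1 + O(\exp(-M/2))$. The argument above needs no estimates on lengths or angles of closed geodesics and no matrix inversion, and its one limiting step concerns the explicit equation \eqref{fixed-point}. Note that Theorem~\ref{convergence} gives no control where $Nm$ is small, so it does not by itself justify passing to the limit in a volume integral. For results on integrals, see \cite{abcglw, tal}.

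\begin{example} \label{torus}
In type $(1,1)$, the trivalent spine has edges $1, 2, 3$, in this anticlockwise order at both vertices. Its face reads $1, 2, 3, 1, 2, 3$, so $\Omega_K = dw_1 \wedge dw_2$. By \eqref{cosine-rule}, the two ends of edge $i$ have the same angle $\theta_i$, and \eqref{trirectangle} becomes $\sqrt{q_i} \sinh \frac{w_i}{2} = \cos \theta_i$.

At the point $w_1 = w_2 = w_3 = M$, every $\theta_i$ is $\frac{\pi}{3}$ and every $q_i$ equals $q = 1 / (4 \sinh^2 \frac{M}{2})$. Taking logarithmic derivatives and using \eqref{cosine-rule}, we obtain
\[
\frac{1+q}{q} \, du_i + \coth \frac{M}{2} \, dw_i = du_1 + du_2 + du_3 - 3 \, du_i.
\]
Since $\sum dw_i = 0$, summing over $i$ gives $\sum du_i = 0$, and then $du_i = -dw_i / (2 \sinh M)$. At this point, Theorem~\ref{exact} therefore reads
\[
\omega = \left( 1 + \frac{3}{4 \sinh^2 M} \right) \Omega_K.
\]
So the exponent in Theorem~\ref{convergence} cannot be improved in general.
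\end{example}

\end{document}
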